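\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Homogeneity in Fedorchuk spaces by generic splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of de la Vega's theorem that, under $\Diamond$, every free action of a countable group on the Cantor set lifts to a compact hereditarily separable space with no non-trivial convergent sequences, all of whose autohomeomorphisms are locally given by the group. As in the original, the group may be enlarged during the construction, so the space can be made rigid, $h$-homogeneous, or $B$-homogeneous without being $h$-homogeneous. Every step of our construction is the same: one orbit is split generically over a countable model.
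\end{abstract}

\section{Introduction}

All spaces are Hausdorff. A {\it Fedorchuk space} is an infinite compact space in which all subspaces are separable and all convergent sequences are eventually constant. The first example was obtained from $\Diamond$ in \cite{fed}. From the same axiom, de la Vega \cite{vega} built Fedorchuk spaces whose autohomeomorphisms are all pieced together from the elements of a freely acting group. We give a simpler proof of his result (Theorem \ref{thm}) and of its three applications.

These concern the following properties. A space is {\it rigid} if it has no autohomeomorphism besides the identity. It is $B${\it-homogeneous} if the images of a single open set under all autohomeomorphisms form a base. It is $h${\it-homogeneous} if it is zero-dimensional and its non-empty clopen sets are all homeomorphic. Matveev \cite{mat} asked whether the second property implies the third for zero-dimensional compacta. In \cite{vega} one finds a Fedorchuk counterexample, along with a rigid and an $h$-homogeneous Fedorchuk space. For later uses of these spaces, and a variant due to Back\'e, see \cite[Section 6]{ksz}.

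We keep the framework of \cite{vega}: an inverse limit of Cantor spaces in which $\Diamond$ guesses sequences of points and strong limit points are preserved, as in \cite{dk}. We also keep Kunen's way of lifting an action \cite{kun}. Lemmas \ref{generic}, \ref{free} and \ref{preserve} are versions of lemmas of \cite{vega}, where the first two are traced to \cite{kun}. Generic splittings of a point were used in forcing by Koszmider \cite{kos}, and imitating forcing by $\Diamond$ and countable models is a standard device. No result from these papers is assumed.

The main simplification is that homeomorphisms need no attention during the construction. In \cite{vega} each unwanted one is destroyed with a pair of specially chosen convergent sequences. This takes a splitting lemma with a side condition, two applications of it, and three extra requirements on the recursion. We show that any generic splitting already does the job (Lemma \ref{kill}). The recursion then has a single kind of step, and a single preservation lemma suffices to verify it. For Matveev's question, a parity invariant replaces the three lemmas of \cite{vega} on partitions and equivalence of clopen sets.

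Section \ref{terms} collects definitions and preliminary facts, and Section \ref{split} studies one splitting. The space is built in Section \ref{main} and the three examples are derived in Section \ref{apps}. Lemmas \ref{cross}, \ref{free} and \ref{parity} are needed only for the last two examples and can be skipped at first.

\section{Terminology and General Facts}\label{terms}

A {\it Cantor space} is a homeomorphic copy of $C=2^\omega$, and $\Hom(X)$ is the autohomeomorphism group of $X$. Groups act by homeomorphisms. An action is {\it free} if only the identity $e$ has a fixed point. By a {\it model} we mean a countable elementary submodel of $H(\theta)$, for a fixed large regular $\theta$. A model contains everything definable from its elements, and it includes each of its countable elements as a subset. So if it contains a Cantor space, it contains all the clopen subsets of that space.

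\begin{definition}
A point $y$ is a {\em strong limit point} of a family $\mathcal F$ of non-empty closed sets if for each neighborhood $V$ of $y$ some member of $\mathcal F$ is contained in $V\setminus\{y\}$.
\end{definition}

\begin{definition}
Fix a point $p$ of a Cantor space $Y$. A {\em pattern} is a continuous map $s:F\to2$, where $F\subseteq Y\setminus\{p\}$ is compact. A set of patterns is {\em large} if each neighborhood of $p$ contains the domain of one of them. A continuous $c:Y\setminus\{p\}\to2$ is {\em generic} over a model $M$ if it extends some member of each large set that belongs to $M$.
\end{definition}

\begin{lemma}\label{generic}
For all $Y$, $p$ and $M$ there is a generic $c$.
\end{lemma}

\begin{proof}
Let $D_0,D_1,\dots$ be large sets, among them all those in $M$, and let $\{O_n:n\in\omega\}$ be a local base at $p$. Put $W_0=Y$. Given a clopen $W_n\ni p$, pick $s_n\in D_n$ with domain in $W_n$. Then pick a clopen $W_{n+1}\subseteq W_n\cap O_n$ which contains $p$ and misses that domain. Since disjoint closed sets are separated by clopen sets, $s_n$ extends continuously over $W_n\setminus W_{n+1}$. Let $c$ be the union of these extensions.
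\end{proof}

\begin{lemma}\label{cross}
Let $Z$ be a zero-dimensional space without isolated points in which any two disjoint non-empty clopen sets are homeomorphic. Then for any non-empty clopen $P,Q\subseteq Z$ there is a homeomorphism of $P$ onto $Q$ with no fixed point.
\end{lemma}

\begin{proof}
Take a clopen $D$ such that $D$ and its complement each meet both $P$ and $Q$. Map $P\cap D$ onto $Q\setminus D$ and $P\setminus D$ onto $Q\cap D$.
\end{proof}

Call an action {\it rich} if for all disjoint non-empty clopen $K,L$ some group element maps $K$ onto $L$. The next lemma is used in \cite{vega} with only a reference to a similar argument in \cite{kun}, so we include a proof.

\begin{lemma}\label{free}
If $Y$ is a Cantor space, every countable $G\leq\Hom(Y)$ which acts freely is contained in a countable subgroup of $\Hom(Y)$ whose action is free and rich.
\end{lemma}

\begin{proof}
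There are only countably many pairs $K,L$. By iteration, it is enough to fix one pair and find $t$ such that $tK=L$ and $\langle G,t\rangle$ acts freely. Let $T$ be the set of involutions $t\in\Hom(Y)$ which have no fixed point and map $K$ onto $L$. It is non-empty, because $Y\setminus(K\cup L)$ is empty or a Cantor space. With the topology of uniform convergence, $T$ is the intersection of an open and a closed subset of the Polish group $\Hom(Y)$, so it is a Baire space.

Fix $n\geq1$, elements $g_1,\dots,g_n\in G$ and disjoint clopen $U,V\subseteq Y$. Let $R$ be the set of $t\in T$ for which there are points $y_1,\dots,y_n,y_{n+1}=y_1$ with
\begin{equation}\label{cycle}
y_{i+1}=g_ity_i\quad(1\leq i\leq n),\qquad y_1\in U,\quad ty_1\in V,\quad y_2,\dots,y_n\notin U\cup V.
\end{equation}
By compactness $R$ is closed. To see that it is nowhere dense, take $t\in R$ and put $W=U\cap tV$ and $f=(g_nt\cdots g_2tg_1)^{-1}$. Note that $tW\subseteq V$. Partition $W$ into non-empty clopen sets $P$ with $P$ and $tP$ of small diameter. Lemma \ref{cross}, applied to $fP$ and $tP$, gives a homeomorphism $P\to tP$ which differs from $f$ at every point. Let $t'$ consist of these maps on $W$, their inverses on $tW$, and $t$ elsewhere. For fine enough partitions, $t'$ is in $T$ and as close to $t$ as we wish. If (\ref{cycle}) held for $t'$, we would have $y_1\in W$ and $t'y_i=ty_i$ for $2\leq i\leq n$, and therefore $t'y_1=fy_1$. So $t'\notin R$.

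Choose $t\in T$ outside all of the countably many sets $R$. Consider non-empty words whose letters are alternately $t$ and elements of $G\setminus\{e\}$. We show that none has a fixed point. Otherwise let $w$ be a shortest one that does. It is not a single letter, and a longer word of odd length can be shortened by conjugation. So after conjugating we have $w=g_nt\cdots g_1t$. Let $wy_1=y_1$ and $y_{i+1}=g_ity_i$. No proper subword of $w$ has a fixed point, so $y_1,ty_1,\dots,y_n,ty_n$ are distinct. Then (\ref{cycle}) holds for suitable $U$ and $V$, contrary to the choice of $t$.
\end{proof}

\section{Splitting an Orbit}\label{split}

In this section a countable group $G$ acts freely on a Cantor space $Y$, and $p\in Y$. We fix a model $M$ containing $Y$, $G$, the action and $p$, and a map $c:Y\setminus\{p\}\to2$ generic over $M$. Define
$$
\widetilde Y=\{(y,\varphi)\in Y\times2^G:\ \varphi(g)=c(g^{-1}y)\text{ whenever }y\neq gp\}.
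$$
This is a closed subset of $Y\times2^G$. It is invariant under the action $g(y,\varphi)=(gy,g\varphi)$, where $(g\varphi)(k)=\varphi(g^{-1}k)$. The projection $\rho:\widetilde Y\to Y$ commutes with $G$, so the new action is free. Put $A_g^i=\{(y,\varphi)\in\widetilde Y:\varphi(g)=i\}$. These sets are clopen, and $kA_g^i=A_{kg}^i$.

Over a point outside $Gp$ there is exactly one point of $\widetilde Y$. By freeness there are exactly two over $gp$, and they differ only in the coordinate $g$. Hence, by compactness, a point $\tilde y$ over $y$ has a local base consisting of the sets
\begin{equation}\label{base}
\rho^{-1}V\ \text{ if }y\notin Gp,\qquad\quad
\rho^{-1}V\cap A_g^i\ \text{ if }y=gp\text{ and }\tilde y\in A_g^i,
\end{equation}
where $V$ runs over the clopen neighborhoods of $y$.

\begin{lemma}\label{preserve}
If $y\in Y$ is a strong limit point of $\mathcal F\in M$, then each point over $y$ is a strong limit point of $\{\rho^{-1}F:F\in\mathcal F\}$.
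\end{lemma}

\begin{proof}
For $y\notin Gp$ this is clear from (\ref{base}). Let $y=gp$ and fix $V$ and $i$. Consider the patterns with constant value $i$ and domain $g^{-1}F$, where $F\in\mathcal F$ and $F\subseteq V\setminus\{y\}$. They form a large set in $M$, so $c$ extends one of them. For the corresponding $F$ we have $\rho^{-1}F\subseteq\rho^{-1}(V\setminus\{y\})\cap A_g^i$.
\end{proof}

The next lemma is all we need to know about unwanted homeomorphisms.

\begin{lemma}\label{kill}
Let $f\in\Hom(Y)\cap M$ and $f(y)=p$, and suppose that no element of $G$ agrees with $f$ on a neighborhood of $y$. For $j<2$ let
$$
E_j=\{v\in Y\setminus\{y\}:c(f(v))=j\}.
$$
Then each point over $y$ is a limit point of both $\rho^{-1}E_0$ and $\rho^{-1}E_1$.
\end{lemma}

\begin{proof}
Fix $j$ and a neighborhood as in (\ref{base}). If $y\notin Gp$, consider the one-point patterns $f(v)\mapsto j$, for $v\in V\setminus\{y\}$. If $y=gp$, consider the two-point patterns
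$$
f(v)\mapsto j,\quad g^{-1}v\mapsto i,\qquad\text{for }v\in V\text{ with }f(v)\neq g^{-1}v.
$$
Such $v$ are different from $y$, because $f(y)=p=g^{-1}y$, and by hypothesis they exist arbitrarily close to $y$. In either case we have a large set in $M$, so $c$ extends one of its members. Every point over the corresponding $v$ lies in $\rho^{-1}E_j$ and in the given neighborhood.
\end{proof}

A {\it parity} on a $G$-space is a $G$-invariant map $\mu$ from its clopen sets to $\mathbb Z/2\mathbb Z$ such that $\mu(U\triangle V)=\mu(U)+\mu(V)$.

\begin{lemma}\label{parity}
For each parity $\mu$ on $Y$ there is a parity $\tilde\mu$ on $\widetilde Y$ such that $\tilde\mu(A_e^1)=1$ and $\tilde\mu(\rho^{-1}V)=\mu(V)$ for all clopen $V\subseteq Y$.
\end{lemma}

\begin{proof}
For clopen $U\subseteq\widetilde Y$, let $\partial U$ be the set of $g$ such that $U$ contains exactly one point over $gp$. It is finite, since $U$ depends on only finitely many coordinates of $2^G$. We have $\partial(U\triangle U')=\partial U\triangle\partial U'$ and $\partial A_g^1=\{g\}$. Also, $\partial U=\emptyset$ exactly when $U=\rho^{-1}V$ for a clopen $V$. So $U$ can be written uniquely as
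$$
U=\rho^{-1}V\triangle A^1_{g_1}\triangle\cdots\triangle A^1_{g_n}
$$
with distinct $g_1,\dots,g_n$, namely the elements of $\partial U$. Put $\tilde\mu(U)=\mu(V)+n$ modulo $2$. This is additive, and it is invariant because $G$ permutes the sets $A_g^1$.
\end{proof}

\section{Main Construction}\label{main}

\begin{theorem}[de la Vega]\label{thm}
Assume $\Diamond$, and let a countable group $G_0$ act freely on $C$. There are a closed $X\subseteq C\times C^{\omega_1}$ and a group $G\supseteq G_0$ acting on $X$ with the following properties, where $\pi:X\to C$ is the first projection.
\begin{enumerate}
\item[i)] $\pi$ is onto and no point of $X$ is isolated.
\item[ii)] $X$ is a Fedorchuk space.
\item[iii)] $G$ acts freely, and $\pi$ commutes with $G_0$.
\item[iv)] For all $h\in\Hom(X)$ and $x\in X$, some element of $G$ agrees with $h$ on a neighborhood of $x$.
\item[v)] Each non-empty open subset of $X$ contains $\pi^{-1}L$ for a non-empty clopen $L\subseteq C$.
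\end{enumerate}
These hold however the groups are chosen in Step 2 below. In particular one may have $G=G_0$.
\end{theorem}

By $\Diamond$ and the usual coding, fix for each $\alpha<\omega_1$ a sequence $z^\alpha=\langle z_\xi^\alpha:\xi<\alpha\rangle$ in $C\times C^\alpha$, so that every sequence $\langle x_\xi:\xi<\omega_1\rangle$ in $C\times C^{\omega_1}$ is {\it guessed} at stationarily many $\alpha$. This means that $x_\xi$ projects to $z_\xi^\alpha$ for all $\xi<\alpha$.

We build closed sets $X_\alpha\subseteq C\times C^\alpha$ and an increasing chain of countable groups $G_\alpha$ acting freely on them. For $\alpha\leq\beta$ the projection $\pi_\alpha^\beta:X_\beta\to X_\alpha$ will be onto and will commute with $G_\alpha$. Begin with $X_0=C$ and the given $G_0$. At stage $\alpha<\omega_1$ do the following, omitting the first two steps if $\alpha=0$.

\medskip
{\bf Step 1.} If $\alpha$ is a limit, let $X_\alpha$ be the inverse limit of the earlier spaces. If $\alpha=\beta+1$, let $X_\alpha=\widetilde{X_\beta}$, formed from $G_\beta$, $p_\beta$ and $c_\beta$ as in Section \ref{split}, with $2^{G_\beta}$ embedded in $C$. In both cases $G'_\alpha=\bigcup_{\beta<\alpha}G_\beta$ acts freely on $X_\alpha$.

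{\bf Step 2.} Extend this action in any way to a free action of a countable group $G_\alpha\supseteq G'_\alpha$. The choice $G_\alpha=G'_\alpha$ is allowed.

{\bf Step 3.} Let $p_\alpha=z_0^\alpha$ if this is defined and lies in $X_\alpha$, and let $p_\alpha\in X_\alpha$ be arbitrary otherwise. Take a model $M_\alpha\supseteq\bigcup_{\beta<\alpha}(M_\beta\cup\{c_\beta\})$ containing $\alpha$, $z^\alpha$, $p_\alpha$, $X_\alpha$, $G_\alpha$ and its action. Let $c_\alpha:X_\alpha\setminus\{p_\alpha\}\to2$ be generic over $M_\alpha$.

\medskip
Let $X=X_{\omega_1}$ be the inverse limit, and put $G=\bigcup_{\alpha<\omega_1}G_\alpha$ and $\pi_\alpha=\pi_\alpha^{\omega_1}$. Then $\pi=\pi_0$ is onto and iii) holds.

\begin{lemma}\label{limit}
Let $\alpha<\omega_1$ and $\alpha\leq\beta\leq\omega_1$, and let $E\in M_\alpha$ be a subset of $X_\alpha$. If $x\in X_\beta$ projects to a limit point of $E$, then $x$ is a strong limit point of $\mathcal F_\beta=\{(\pi_\alpha^\beta)^{-1}(v):v\in E\}$.
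\end{lemma}

\begin{proof}
Induct on $\beta$, the case $\beta=\alpha$ being trivial. Since $\mathcal F_\beta\in M_\beta$, Lemma \ref{preserve} takes us from $\beta$ to $\beta+1$. At a limit $\beta$, the preimages of clopen sets from earlier stages form a base of $X_\beta$.
\end{proof}

Take $\alpha=0$ and $E=C$. The lemma shows that $X_\beta$ has no isolated points, and its proof uses only the stages before $\beta$ and Step 1 at $\beta$. So at every countable stage Step 1 produces a Cantor space, as the later steps require, and at the end we get i). It also shows that every non-empty open $U\subseteq X$ contains a fiber of $\pi$. Thus the open set $C\setminus\pi(X\setminus U)$ is non-empty, which gives v).

The remaining properties use a routine reflection argument.

\begin{lemma}\label{reflect}
Given a sequence $\langle x_\xi:\xi<\omega_1\rangle$ in $X$ and $h\in\Hom(X)$, there is an infinite $\alpha<\omega_1$ such that:
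\begin{enumerate}
\item[a)] $\langle\pi_\alpha(x_\xi):\xi<\alpha\rangle\in M_\alpha$ and $p_\alpha=\pi_\alpha(x_0)$;
\item[b)] $\pi_\alpha$ is one-to-one on the set $\{x_\xi:\xi<\alpha\}$;
\item[c)] each neighborhood of $\pi_\alpha(x_\alpha)$ contains $\pi_\alpha(x_\xi)$ for infinitely many $\xi<\alpha$;
\item[d)] $\pi_\alpha h=f\pi_\alpha$ for some $f\in\Hom(X_\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By stationarity there is a model $N$ containing $X$, $h$ and the sequence, such that the sequence is guessed at $\alpha=N\cap\omega_1$. This gives a). The clopen subsets of $X$ that belong to $N$ are those coming from stages below $\alpha$, that is, the sets $\pi_\alpha^{-1}V$ with $V\subseteq X_\alpha$ clopen. By elementarity they separate the points of $X\cap N$, which gives b). They are permuted by $h$, which gives d) by Stone duality. Finally, if one of them, say $U$, contains $x_\alpha$, then $\{\xi:x_\xi\in U\}$ is an element of $N$ but not a subset of $N$. So it is uncountable and has infinitely many members in $N$. This gives c).
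\end{proof}

\begin{proof}[Proof of ii)]
Here we use Lemma \ref{reflect} with $h$ the identity. A non-separable subspace of $X$ would contain a sequence $\langle x_\xi:\xi<\omega_1\rangle$ in which no term is in the closure of the earlier ones. Take $\alpha$ for this sequence. By a), b) and c), the set $E=\{\pi_\alpha(x_\xi):\xi<\alpha\}$ is in $M_\alpha$ and has $\pi_\alpha(x_\alpha)$ as a limit point. By Lemma \ref{limit}, each neighborhood of $x_\alpha$ contains some $x_\xi$ with $\xi<\alpha$, a contradiction.

Suppose next that $x_0,x_1,x_2,\dots$ are distinct and $x_n\to x_0$. Extend the sequence arbitrarily to length $\omega_1$ and take $\alpha$ for it. By a) and b), the set $E=\{\pi_\alpha(x_n):n<\omega\}$ is in $M_\alpha$ and has $p_\alpha$ as a limit point. By Lemma \ref{limit}, every point of $\pi_\alpha^{-1}(p_\alpha)$ is a limit point of $\{x_n:n<\omega\}$. But $p_\alpha$ was split, so there are at least two such points, again a contradiction.
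\end{proof}

\begin{proof}[Proof of iv)]
Given $h$ and $x$, choose an $\omega_1$-sequence in $X$ such that $x_0=h(x)$, the set $\{x_{2n+1}:n<\omega\}$ is dense, and $x_{2n+2}=h(x_{2n+1})$ for $n<\omega$. Take $\alpha$ and $f$ from Lemma \ref{reflect} and put $y=\pi_\alpha(x)$, so that $f(y)=p_\alpha$. The graph of $f$ is the closure of $\{(\pi_\alpha(x_{2n+1}),\pi_\alpha(x_{2n+2})):n<\omega\}$, so $f\in M_\alpha$.

Suppose that no element of $G_\alpha$ agrees with $f$ near $y$. We use the notation of Lemma \ref{kill} at stage $\alpha$. For $j=0,1$ the set $\rho^{-1}E_j$ belongs to $M_{\alpha+1}$ and has $\pi_{\alpha+1}(x)$ as a limit point. By Lemma \ref{limit}, $x$ is in the closure of both $\pi_\alpha^{-1}E_0$ and $\pi_\alpha^{-1}E_1$. This is impossible, because $h$ maps these sets into the disjoint closed sets $\pi_{\alpha+1}^{-1}A_e^0$ and $\pi_{\alpha+1}^{-1}A_e^1$.

So $f$ agrees with some $g\in G_\alpha$ on an open $V\ni y$. Then $k=g^{-1}h$ satisfies $\pi_\alpha k=\pi_\alpha$, and hence $\pi k=\pi$, on $O=\pi_\alpha^{-1}V$. If $k$ moved a point of $O$, there would be a non-empty open $U\subseteq O$ with $kU\cap U=\emptyset$. But $U$ contains a fiber of $\pi$, and $k$ maps that fiber into itself. Therefore $h=g$ on $O$.
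\end{proof}

This completes the proof of Theorem \ref{thm}.

\section{Applications}\label{apps}

The three examples of \cite{vega} come from using Lemma \ref{free} never, at every stage, and only once.

\begin{theorem}
Under $\Diamond$, some zero-dimensional Fedorchuk space is rigid.
\end{theorem}

\begin{proof}
Take all the groups trivial and apply iv).
\end{proof}

\begin{theorem}
Under $\Diamond$, some Fedorchuk space is $h$-homogeneous.
\end{theorem}

\begin{proof}
In Step 2, always use Lemma \ref{free} to make the action rich. Any two disjoint non-empty clopen subsets of $X$ come from some $X_\alpha$ with $0<\alpha<\omega_1$, so an element of $G_\alpha$ maps one onto the other. Now apply Lemma \ref{cross}.
\end{proof}

\begin{theorem}
Under $\Diamond$, some zero-dimensional Fedorchuk space is $B$-homogeneous and fails to be $h$-homogeneous.
\end{theorem}

\begin{proof}
By Lemma \ref{free}, take a countable $G_0$ with a free and rich action on $C$. Never enlarge it, so that $G=G_0$.

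Let $\mathcal B$ consist of the images under $\Hom(X)$ of the sets $\pi^{-1}K$, where $K$ is a non-empty proper clopen subset of $C$. Any two such sets $K,K'$ are in the same $G$-orbit: pass from $K$ to $K'$ through disjoint non-empty clopen subsets of $C\setminus K$ and $C\setminus K'$. So $\mathcal B$ is a single $\Hom(X)$-orbit.

To see that $\mathcal B$ is a base, let $V$ be a clopen neighborhood of $x\in X$. By v) there is a non-empty clopen $L\subseteq C$ with $\pi^{-1}L\subseteq V$, and we may shrink it so that $\pi(x)\notin L$. Put $K=C\setminus L$ and $W=X\setminus V$, and take $g\in G$ with $gK=L$. Then $W\subseteq\pi^{-1}K$ and $gW\subseteq\pi^{-1}L$. Consider the involution which is $g$ on $W$, $g^{-1}$ on $gW$, and the identity elsewhere. It sends $\pi^{-1}K$ to $(V\cap\pi^{-1}K)\cup gW$, which contains $x$ and lies in $V$. Thus $X$ is $B$-homogeneous.

Now start with the zero parity on $C$ and extend it through all stages, using Lemma \ref{parity} at successors and taking unions at limits. We get a parity $\mu$ on $X$ which vanishes on preimages of clopen subsets of $C$, and a clopen $U$ with $\mu(U)=1$. In particular $\emptyset\neq U\neq X$, so by v) there is a non-empty clopen $L\subseteq C$ with $\pi^{-1}L\cap U=\emptyset$. A homeomorphism of $U$ onto $\pi^{-1}L$ would extend to an involution of $X$. By iv) and compactness, $U$ would then have a finite clopen partition whose pieces, translated by elements of $G$, partition $\pi^{-1}L$. This gives $1=\mu(U)=\mu(\pi^{-1}L)=0$. So $X$ is not $h$-homogeneous.
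\end{proof}

By i) and ii), no point of any of these spaces has countable character. Hence they are not hereditarily Lindel\"of, so they are $S$-spaces, and by the \v Cech--Posp\'\i\v sil theorem they have size $2^{\aleph_1}$. Finally, $\Diamond$ cannot be weakened to $CH$. A Fedorchuk space has countable tightness and is not sequential, whereas it is consistent with $CH$ that every compact space of countable tightness is sequential \cite{de}.

\end{document}
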